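\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\wt}{\operatorname{wt}}

\title{A short proof of the length theorem for $q^{h+1}$-divisible additive codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kurz recently determined the lengths of the faithful $\F_q$-linear codes over $\F_{q^h}$, $h\ge 2$, all of whose weights are multiples of $q^{h+1}$. We give a short and self-contained proof of this theorem. The required codes are repetitions of simplex codes and juxtapositions of five explicit blocks, and the converse is reduced to one division with remainder and one digit sum. The same blocks also give $256$-divisible faithful $\F_2$-linear codes of lengths $1297$ and $1299$ over $\F_{64}$, whose existence was open.

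\smallskip\noindent
\textbf{MSC classification (2020):} Primary 94B05, secondary 51E20.
\end{abstract}

\maketitle

\section{Introduction}
A code whose Hamming weights are all multiples of an integer $\Delta$ is said to be \emph{$\Delta$-divisible}. For linear codes this notion goes back to Ward \cite{ward1981}, and Kiermaier and Kurz \cite{kk2020} found all effective lengths of $q^r$-divisible linear codes over $\F_q$. Kurz \cite{kurz2026} took up the same question for \emph{additive} codes, i.e., for $\F_q$-subspaces of $\F_{q^h}^n$. Such a code is \emph{faithful} if each of its coordinates takes all $q^h$ values. The lengths of the faithful $\Delta$-divisible codes form an additive semigroup. Its minimal generators are the \emph{base lengths}, and $\cN_q^{\Delta,h}$ denotes the set of them.

The central result of \cite{kurz2026}, Theorem~5.14 there, solves the problem for $h\ge 2$ and $\Delta=q^{h+1}$ in terms of the set
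\begin{equation}\label{eq_G}
  \cG_q^h:=\left\{\Delta,\ \Delta+q,\ q^{2h}+q^h+1\right\}\cup\left\{(q+1)\Delta+c,\ (q+1)\Delta+q^2+c\,:\,1\le c\le q-1\right\}.
\end{equation}
Its proof, the only one we know of, has two long parts. The first is the construction of the lengths $(q+1)\Delta+q^2+c$. It treats $h=2$, $h=3$, and $h\ge 4$ separately, and for $h\ge4$ it needs a partition of a vector space into skew cosets and a packing of planes built from multifold line spreads \cite[Proposition~5.12, Theorem~5.13, Lemmas~5.10(g) and~B.4]{kurz2026}. The second is the proof that no further generators are needed. It is deduced from the computation of an Ap\'ery set for a whole range of divisibility constants \cite[Theorem~5.17, Corollary~5.18]{kurz2026}. The aim of this note is to replace both parts by a few lines.

\subsection*{Main results}
\begin{enumerate}
  \item \emph{$\Delta=q^{h+1}$} (Theorem~\ref{thm_main}). We prove \cite[Theorem~5.14]{kurz2026} in full. The lengths are the positive integers satisfying the two necessary conditions of Lemma~\ref{lemma_necessary}, and they are generated by $\cG_q^h$. Every element of $\cG_q^h$ is a base length, except for $q^4+q^3+q^2+1$ if $h=2$. The proof invokes no result from the literature.
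  \item \emph{$\Delta=q^{h+j}$} (Proposition~\ref{prop_higher}). As a by-product, $(jq+1)\Delta+jq^{j+1}+e$ is a length for all $j\ge 1$ and $1\le e\le q^j$. This includes $1297$ and $1299$ for $(q,h,\Delta)=(2,6,256)$, which answers the first question in the list of open problems of \cite{kurz2026}.
\end{enumerate}

Most ingredients are known. The necessary conditions and the construction of the lengths $(q+1)\Delta+c$ are due to Kurz \cite{kurz2026}. Lemma~\ref{lemma_digit} restates the necessity half of \cite[Theorem~1]{kk2020}, and its proof follows the induction used there. A digit sum condition derived from that theorem also occurs, in another setting, in \cite[Theorem~4.15]{kurz2026}. The three codes of Lemma~\ref{lemma_blocks} belong to classical configurations of subspaces, all of which appear in \cite{kurz2026}. One of them is the vector space partition of Beutelspacher \cite{beutelspacher1975} and Bu \cite{bu1980}.

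The new step is to restrict the code of this partition to a subspace of its messages. The restriction stays faithful, and its weight cancels the unwanted term in the weight of $q$ pencils of subspaces. This removes the need for any packing argument. Geometrically the restriction is a projection, an operation that Krotov and Mogilnykh \cite[Section~6.1]{km2025} apply to spreads in order to construct additive one-weight codes, see also \cite[Section~2.2]{kurz2024}.

Section~\ref{sec_prelim} fixes the notation and Section~\ref{sec_necessary} derives the necessary conditions. Section~\ref{sec_main} contains the constructions and the main theorem. Section~\ref{sec_higher}, on which nothing else depends, treats higher powers of $q$.

\section{Preliminaries}\label{sec_prelim}
Let $[i]_q:=(q^i-1)/(q-1)$, and let $\sigma(N)$ be the sum of the base $q$ digits of an integer $N\ge 0$. For a vector $x$ we put $\delta(x):=1$ if $x\neq 0$ and $\delta(0):=0$.

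We identify $\F_{q^h}$ with $\F_q^h$ and present an additive code of length $n$ as the image of an $\F_q$-linear map $(\pi_1,\dots,\pi_n)\colon X\to(\F_q^h)^n$. This map need not be injective, and the elements of $X$ are called \emph{messages}. The code is faithful if and only if every $\pi_i$ is surjective. Equivalently, the subspaces $(\ker\pi_i)^\perp$ of the dual space of $X$, which form the multiset studied in \cite{kurz2026}, all have dimension $h$. For $h=1$ the faithful codes are the linear codes without zero coordinates, i.e., the multisets of points. Each coordinate of a faithful code is uniformly distributed, so that a codeword has $n/q^h$ zeros on average.

For codes $C$ and $C'$ with the same messages, $C+C'$ denotes their juxtaposition, and $mC$ denotes the juxtaposition of $m$ copies of $C$. Juxtaposition preserves faithfulness, and it adds the lengths and the weights of each message. Once $q$, $h$, and $\Delta$ are fixed, we call a positive integer a \emph{length} if it is the length of a faithful $\Delta$-divisible code. Direct sums show that a sum of lengths is a length. The base lengths are the lengths that are not a sum of two lengths.

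Let $\Lambda_s$ contain one form from each class of proportional non-zero linear forms on $\F_q^s$. The \emph{simplex code} $z\mapsto(\lambda(z))_{\lambda\in\Lambda_s}$ has length $[s]_q$ and weight $q^{s-1}\delta(z)$. The simplex codes of dimensions $1$, $2$, $3$ over $\F_{q^h}$ are faithful additive codes with lengths $1$, $q^h+1$, $q^{2h}+q^h+1$ and non-zero weights $1$, $q^h$, $q^{2h}$, respectively.

\section{Necessary conditions on the lengths}\label{sec_necessary}

\begin{Lemma}[Cf.~{\cite[Lemmas~4.2 and~4.3]{kurz2026}}]\label{lemma_necessary}
  Let $n\ge 1$ be the length of a faithful $\Delta$-divisible additive code over $\F_{q^h}$, and let $\rho\in\{0,\dots,\Delta-1\}$ be its residue modulo $\Delta$. Then
  \begin{itemize}
    \item[(N1)] there is a faithful $\Delta q^{h-1}$-divisible linear code of length $[h]_q\,n$ over $\F_q$, and
    \item[(N2)] $n>\rho q^h$.
  \end{itemize}
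\end{Lemma}
\begin{proof}
  For (N1) encode every symbol with the simplex code of dimension $h$ over $\F_q$. This multiplies the length by $[h]_q$ and all weights by $q^{h-1}$. For (N2) note that the number of zeros of a codeword is congruent to $\rho$ modulo $\Delta$, hence at least $\rho$. Since there is a non-zero codeword, the zero word has $n\ge\Delta>\rho$ zeros. So the average $n/q^h$ exceeds $\rho$.
\end{proof}

In the next lemma divisibility by $q^{-1}$ is an empty condition.

\begin{Lemma}[Cf.~{\cite[Theorem~1]{kk2020}}]\label{lemma_digit}
  Let $r\ge -1$ and let $C$ be a faithful $q^r$-divisible linear code over $\F_q$ of length $m\ge 0$. If $(q-1)m=kq^{r+1}-N$ with integers $k$ and $N\ge 0$, then $\sigma(N)\le k$.
\end{Lemma}
\begin{proof}
  We use induction on $r$. For $r=-1$ we have $\sigma(N)\le N\le k$. Let $r\ge 0$ and $s:=\lfloor N/q^{r+1}\rfloor$. Passing from $(k,N)$ to $(k-s,N-sq^{r+1})$ lowers $\sigma(N)$ by $\sigma(s)\le s$, so we may assume $N<q^{r+1}$. Then the average weight $(q-1)m/q$ exceeds $(k-1)q^r$, and some codeword $v$ has weight $iq^r$ with an integer $i\ge k$.

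  For $w\in C$ let $w'$ be the restriction of $w$ to the zero positions of $v$. Counting coordinatewise gives
  $$
    \sum_{\mu\in\F_q}\wt(w+\mu v)=(q-1)\wt(v)+q\wt(w').
  $$
  Hence the words $w'$ form a faithful $q^{r-1}$-divisible code, as observed in \cite[Lemma~13]{ward1998}. Its length $m'=m-iq^r$ satisfies $(q-1)m'=\bigl(qk-(q-1)i\bigr)q^r-N$. By induction, $\sigma(N)\le qk-(q-1)i\le k$.
\end{proof}

\begin{Remark}
  If $\Delta>1$ divides $q^h$, then (N2) alone gives $\cN_q^{\Delta,h}=\{\Delta,q^h+1\}$, as in \cite[Theorem~4.4]{kurz2026}. Indeed, both numbers are lengths of repeated simplex codes, and neither divides the other. For any length $n$ the number $n-\rho(q^h+1)$ is a multiple of $\Delta$ larger than $-\Delta$, hence non-negative.
\end{Remark}

\section{Lengths for \texorpdfstring{$\Delta=q^{h+1}$}{Delta=q\textasciicircum(h+1)}}\label{sec_main}
Throughout this section $h\ge 2$ and $\Delta=q^{h+1}$.

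\subsection{Constructions}

\begin{Lemma}\label{lemma_blocks}
  Let $s\ge 1$, $d\ge h$, and $F:=\F_{q^d}$. Choose a surjective $\F_q$-linear map $\varphi\colon F\to\F_q^h$ and a system $R$ of representatives of $F^\times/\F_q^\times$. For $u\in\F_q^{h-1}$, $z\in\F_q^s$, $x\in F$, and $y\in\F_q^h$, the following codes are faithful and have the stated lengths and weights.
  $$
    \begin{array}{lll}
      \text{code} & \text{length} & \text{weight}\\
      \hline
      P_s(u,z):=\bigl((u,\lambda(z))\bigr)_{\lambda\in\Lambda_s}\quad & [s]_q & q^{s-1}\delta(u,z)+[s-1]_q\,\delta(u)\\[2pt]
      S_d(x):=\bigl(\varphi(bx)\bigr)_{b\in R} & [d]_q & q^{d-h}[h]_q\,\delta(x)\\[2pt]
      L_d(x,y):=\bigl(\varphi(bx)+y\bigr)_{b\in F} & q^d & q^d\delta(x,y)-q^{d-h}\delta(x)
    \end{array}
  $$
  The code $L_d$ remains faithful if $x$ is restricted to any $\F_q$-subspace of $F$.
\end{Lemma}
\begin{proof}
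  All coordinate maps are surjective, and those of $L_d$ are already surjective as functions of $y$. The weight of $P_s(u,z)$ is $[s]_q=q^{s-1}+[s-1]_q$ for $u\neq 0$ and $q^{s-1}\delta(z)$ for $u=0$. If $x\neq 0$, then $b\mapsto bx$ permutes $F$, and every fibre of $\varphi$ has $q^{d-h}$ elements. So $S_d(x)$ has $[d-h]_q$ zeros and $L_d(x,y)$ has $q^{d-h}$ zeros. Finally, $S_d(0)=0$ and $L_d(0,y)=(y,\dots,y)$.
\end{proof}

\begin{Proposition}\label{prop_constructions}
  Every element of $\cG_q^h$ is a length.
\end{Proposition}
\begin{proof}
  The simplex codes of dimensions $1$, $2$, $3$ over $\F_{q^h}$, repeated $\Delta$ times, $q$ times, and once, give the first three elements in~(\ref{eq_G}).

  For the others we use the messages $(u,u',y,z)\in\F_q^{h-1}\times\F_q^2\times\F_q^h\times\F_q^{h+2}$ and identify $\F_q^{h-1}\times\F_q^2$ with $\F_{q^{h+1}}$. Put $\alpha:=\delta(u)$ and $\beta:=\delta(u,u')$. Lemma~\ref{lemma_blocks} provides five faithful blocks.
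  $$
    \begin{array}{lll}
      \text{block} & \text{length} & \text{weight modulo }\Delta\\
      \hline
      P:=P_2(u,u') & q+1 & \alpha+q\beta\\
      Q:=P_{h+2}(u,z) & [h+2]_q & [h+1]_q\,\alpha\\
      S:=S_{h+1}\bigl((u,u')\bigr) & [h+1]_q\quad & q[h]_q\,\beta\\
      L:=L_{h+1}\bigl((u,u'),y\bigr)\quad & \Delta & -q\beta\\
      L':=L_{h+1}\bigl((u,0),y\bigr) & \Delta & -q\alpha
    \end{array}
  $$
  Let $1\le c\le q-1$, so that $c[h+1]_q<\Delta$. Following \cite[Theorem~5.11]{kurz2026}, consider
  $$
    cQ+cS+\bigl(\Delta-c[h+1]_q\bigr)P.
  $$
  Modulo $\Delta$ the multiples of $\alpha$ in its weight cancel, leaving $cq\bigl([h]_q-[h+1]_q\bigr)\beta=-c\Delta\beta\equiv 0$. Its length is $(q+1)\Delta+c\bigl([h+2]_q-q[h+1]_q\bigr)=(q+1)\Delta+c$.

  Next, $qP+L'$ has length $\Delta+q^2+q$ and weight $q^2\beta$ modulo $\Delta$. The codes $L$ and $(q-1)S$ both have weight $-q\beta$ modulo $\Delta$, and their lengths are $\Delta$ and $\Delta-1$. Hence
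  \begin{equation}\label{eq_new}
    qP+L'+cL+(q-c)(q-1)S
  \end{equation}
  is $\Delta$-divisible of length $\Delta+q^2+q+c\Delta+(q-c)(\Delta-1)=(q+1)\Delta+q^2+c$.
\end{proof}

\begin{Example}
  For $q=2$ and $h=3$ the code~(\ref{eq_new}) is $2P+L'+L+S$, of length $6+16+16+15=53$. Its weight is $6+14+14+14=48$ if $u\neq 0$, it is $4+16\delta(y)+14+14$ if $u=0$ and $u'\neq0$, and it is $32\delta(y)$ otherwise.
\end{Example}

\subsection{The base lengths}

\begin{Theorem}[Kurz {\cite[Theorem~5.14]{kurz2026}}]\label{thm_main}
  Let $q$ be a prime power, $h\ge 2$, and $\Delta=q^{h+1}$. For a positive integer $n$ the following are equivalent.
  \begin{itemize}
    \item[(i)] There is a faithful $\Delta$-divisible $\F_q$-linear code of length $n$ over $\F_{q^h}$.
    \item[(ii)] The conditions \textup{(N1)} and \textup{(N2)} hold for $n$.
    \item[(iii)] $n$ is a non-negative integer combination of the elements of $\cG_q^h$.
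  \end{itemize}
  Moreover, $\cN_q^{\Delta,h}=\cG_q^h$ for $h\ge 3$ and $\cN_q^{\Delta,2}=\cG_q^2\setminus\{q^4+q^3+q^2+1\}$.
\end{Theorem}
\begin{proof}
  Lemma~\ref{lemma_necessary} gives (i)$\Rightarrow$(ii), and Proposition~\ref{prop_constructions} gives (iii)$\Rightarrow$(i). Put $g:=q^{2h}+q^h+1=q^{h-1}(\Delta+q)+1$.

  \emph{(ii)$\Rightarrow$(iii).} Write the residue of $n$ modulo $\Delta$ as $\rho=aq+c$ with $0\le a<q^h$ and $0\le c<q$. Then
  $$
    n=t\Delta+a(\Delta+q)+c
  $$
  for an integer $t$, and (N2) says that
  $$
    N:=n-\rho q^h=t\Delta+aq-c\left(q^h-1\right)
  $$
  is positive. As $aq<\Delta$, this implies $t\ge 0$. If $c=0$, we are done. So let $c\ge 1$.
  \begin{itemize}
    \item If $t=0$, then $aq>cq^h-c>cq^h-q$. Thus $a\ge cq^{h-1}$, and
      $$n=cg+\left(a-cq^{h-1}\right)(\Delta+q).$$
    \item If $t\ge 1$ and $a\ge q$, then
      $$n=\bigl((q+1)\Delta+q^2+c\bigr)+(a-q)(\Delta+q)+(t-1)\Delta.$$
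    \item If $t\ge 1$ and $a<q$, then $N=(t-1)q^{h+1}+(q-c)q^h+aq+c$. Since $h\ge2$, we read off $\sigma(N)=\sigma(t-1)+q+a$. On the other hand,
      $$(q-1)[h]_q\,n=q^h(n-\rho)-N=(t+a)q^{2h+1}-N.$$
      So (N1) and Lemma~\ref{lemma_digit} with $r=2h$ give $\sigma(t-1)+q\le t$. This forces $t\ge 2$, hence $\sigma(t-1)\ge 1$, hence $t\ge q+1$. Therefore
      $$n=\bigl((q+1)\Delta+c\bigr)+a(\Delta+q)+(t-q-1)\Delta.$$
  \end{itemize}

  \emph{Minimality.} All base lengths lie in $\cG_q^h$, and we have to decide which elements of $\cG_q^h$ are sums of two lengths. The only lengths below $2\Delta$ are $\Delta$ and $\Delta+q$, so these two are base lengths. If $g$ were the sum of two lengths, then their residues would add up to at least $q^h+1$, the residue of $g$. Applying (N2) to both summands would give $g\ge(q^h+1)q^h+2$, which is false.

  Finally, suppose that $n=(q+1)\Delta+\varepsilon q^2+c$, with $\varepsilon\in\{0,1\}$ and $1\le c\le q-1$, is a sum of at least two elements of $\cG_q^h$. One summand is not divisible by $q$, and it is at most $n-\Delta<(q+1)\Delta$. The only such element is $g$, and only for $h=2$, because $g>q^2\Delta$ for $h\ge3$. For $h=2$ the difference $n-g=\Delta+(\varepsilon-1)q^2+c-1$ is smaller than $\Delta+q$. So it is a length precisely if it equals $\Delta$, i.e., if $\varepsilon=c=1$ and $n=q^4+q^3+q^2+1$.
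\end{proof}

\section{Lengths for higher powers of \texorpdfstring{$q$}{q}}\label{sec_higher}
The construction~(\ref{eq_new}) is the case $j=1$ of the following one.

\begin{Proposition}\label{prop_higher}
  Let $h\ge 2$, $j\ge 1$, $\Delta=q^{h+j}$, and $1\le e\le q^j$. Then there is a faithful $\Delta$-divisible $\F_q$-linear code of length $(jq+1)\Delta+jq^{j+1}+e$ over $\F_{q^h}$.
\end{Proposition}
\begin{proof}
  A message consists of $u\in\F_q^{h-1}$, $y\in\F_q^h$, and $z_i\in\F_q^{i+1}$ for $1\le i\le j$. Regard $x_i:=(u,z_i)$ as an element of $\F_{q^{h+i}}$, and put $\alpha:=\delta(u)$ and $\beta_i:=\delta(x_i)$. Let $m_j:=q$ and $m_i:=q-1$ for $i<j$. Then
  $$
    \sum_{i=1}^jm_i=j(q-1)+1\quad\text{and}\quad\sum_{i=1}^jm_iq^{j-i}[i]_q=q[j]_q+\sum_{i=1}^{j-1}\left(q^j-q^{j-i}\right)=jq^j.
  $$
  By Lemma~\ref{lemma_blocks} the code $\sum_im_iq^{j-i}P_{i+1}(u,z_i)$ has length $(jq+1)q^j$ and weight $q^j\bigl(j\alpha+\sum_im_i\beta_i\bigr)$. We cancel this weight with $jq+1$ further blocks.

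  The code $L_{h+j}\bigl((u,0),y\bigr)$ has length $\Delta$ and weight $-q^j\alpha$ modulo $\Delta$, and we append $j$ copies of it. The codes $q^{j-i}L_{h+i}(x_i,y)$ and $(q-1)q^{j-i}S_{h+i}(x_i)$ both have weight $-q^j\beta_i$ modulo $\Delta$, and their lengths are $\Delta$ and $\Delta-q^{j-i}$. Let $q^j-e=\sum_{i=1}^je_iq^{j-i}$ be the base $q$ expansion. For each $i$ append $m_i-e_i$ copies of the former code and $e_i$ copies of the latter. The result is faithful and $\Delta$-divisible, and its length is
  $$
    (jq+1)q^j+(jq+1)\Delta-\left(q^j-e\right)=(jq+1)\Delta+jq^{j+1}+e.\qedhere
  $$
\end{proof}

\begin{Example}
  For $(q,h,j)=(2,6,2)$ we obtain the lengths $1296+e$ with $1\le e\le 4$. In particular, $1297$ and $1299$ are lengths for $\Delta=256$ over $\F_{64}$.
\end{Example}

\begin{Remark}
  Let $\Delta=q^{h+2}$ and $h\ge 4$, with $h\ge 5$ if $q=2$. By \cite[Corollary~5.18]{kurz2026} the semigroup defined by (N1) and (N2) has the minimal generators
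  $$
    \Delta,\quad\Delta+q^2,\quad q^{2h}+q^h+1,\quad (q+1)\Delta+\varepsilon q^3+cq,\quad (2q+1)\Delta+fq^3+e,
  $$
  where $\varepsilon\in\{0,1\}$, $1\le c<q$, $f\in\{0,1,2\}$, $1\le e<q^2$, and $q\nmid e$. Apart from the family with $f=2$, all of them are shown to be lengths in \cite[Corollary~5.21 and Remark~D.2]{kurz2026}. Proposition~\ref{prop_higher} supplies the missing family. Combined with these results of Kurz, it shows that the listed numbers form $\cN_q^{q^{h+2},h}$. We do not know whether (N1) and (N2) are sufficient whenever $\Delta$ is a power of $q$.
\end{Remark}

\begin{thebibliography}{9}

\bibitem{beutelspacher1975}
A.~Beutelspacher.
\newblock Partial spreads in finite projective spaces and partial designs.
\newblock {\em Mathematische Zeitschrift}, 145:211--229, 1975.

\bibitem{bu1980}
T.~Bu.
\newblock Partitions of a vector space.
\newblock {\em Discrete Mathematics}, 31:79--83, 1980.

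\bibitem{kk2020}
M.~Kiermaier and S.~Kurz.
\newblock On the lengths of divisible codes.
\newblock {\em IEEE Transactions on Information Theory}, 66(7):4051--4060, 2020.

\bibitem{km2025}
D.~S. Krotov and I.~Yu. Mogilnykh.
\newblock Multispreads.
\newblock {\em Finite Fields and Their Applications}, 108:102675, 2025.

\bibitem{kurz2024}
S.~Kurz.
\newblock Additive codes attaining the {G}riesmer bound, 2024.
\newblock arXiv:2412.14615.

\bibitem{kurz2026}
S.~Kurz.
\newblock Divisible additive codes, 2026.
\newblock arXiv:2611.41770.

\bibitem{ward1981}
H.~N. Ward.
\newblock Divisible codes.
\newblock {\em Archiv der Mathematik}, 36(1):485--494, 1981.

\bibitem{ward1998}
H.~N. Ward.
\newblock Divisibility of codes meeting the {G}riesmer bound.
\newblock {\em Journal of Combinatorial Theory, Series A}, 83(1):79--93, 1998.

\end{thebibliography}
\end{document}
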